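\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\AS}{\mathcal{H}(\CF)^{AS}}
\newcommand{\GV}{\mathcal{H}(\CF)^{GV}}
\newcommand{\PHB}{\mathrm{PHB}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\til}{\widetilde}
\newcommand{\de}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title{Holonomy of singular foliations via homotopies of germs}
\author{Claude}
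\date{Autonomous unpublished manuscript}

\begin{abstract}
Garmendia and Villatoro proved that their path construction of the holonomy groupoid of a singular foliation agrees, as a diffeological groupoid, with the construction of Androulidakis and Skandalis. We give a short proof of this theorem. Both equivalence relations turn out to be one elementary homotopy relation on germs of smooth maps, for which a slice is a deformation retract. The argument uses neither the topology of the groupoids nor the theorem of Androulidakis and Zambon on holonomy transformations, which it recovers.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In a regular foliation, sliding a transversal along a leafwise path produces a germ of a diffeomorphism, and the holonomy groupoid consists of paths modulo equality of these germs. In a singular foliation $\CF$, a path in a leaf no longer determines such a germ.

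Androulidakis and Skandalis~\cite{AS} therefore built a holonomy groupoid $\AS$ by gluing finite dimensional manifolds called bisubmersions. Garmendia and Villatoro~\cite{GV} later returned to paths. They equip each path with a time-dependent element of $\CF$, and identify two paths when their flows give the same holonomy transformation in the sense of Androulidakis and Zambon~\cite{AZ}. The result is a groupoid $\GV$. Their main theorem (\cite[Theorem 5.2.1]{GV}, Theorem~\ref{thm:main} below) states that a natural map $\AS \to \GV$ is an isomorphism of diffeological groupoids.

The proof in \cite{GV} has two halves. The first shows that the map is well defined and injective. It rests on the theorem of \cite{AZ} that each element of $\AS$ has a well-defined holonomy transformation and is determined by it; well-definedness is described there as the technically hardest result of that paper. The second half shows that the map has a smooth inverse. It lifts plots near the units, translates them by bisections, deduces openness for the D-topologies, and appeals to source-connectedness.

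Our aim is to replace both halves by a direct argument. No result of \cite{GV} or \cite{AZ} is assumed. From \cite{AS} we take only the facts needed to write the theorem down: path holonomy bisubmersions exist, bisubmersions can be composed, and slices inherit a foliation. The other tools are the flow of an ordinary differential equation and the inverse function theorem.

\subsection*{Homotopies of germs}
In Section~\ref{sec:homotopy} we call two germs of maps into $M$ homotopic if one can be deformed into the other with velocity $\sum c^i X_i$, where the $X_i$ belong to $\CF$ and the coefficients $c^i$ vanish at the base point. The maps are not required to be invertible. This freedom is the source of the simplification. It lets us join sections of a bisubmersion by straight lines, and it lets us collapse a neighborhood of a point onto a slice.

\subsection*{Comparing the two groupoids}
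In Section~\ref{sec:compare} the theorem is reduced to three statements.
\begin{enumerate}
\item The germs obtained from sections through a given point of a bisubmersion form exactly one homotopy class (Proposition~\ref{prop:points}).
\item The flows of a smooth family of paths are carried, locally in the parameter, by a smooth family of points of one bisubmersion (Proposition~\ref{prop:paths}).
\item Two paths have the same holonomy exactly when their flows are homotopic (Proposition~\ref{prop:hol}).
\end{enumerate}

\subsection*{Related work}
Our relation is a pointed, module-theoretic version of the classical integrable homotopy of regular foliations; see for instance \cite[\S 10]{ALK}. Lifting elements of $\CF$ to the source fibers of a bisubmersion is a standard device from \cite{AS}. It is applied in \cite{GV} to plots near the units, and Proposition~\ref{prop:paths} combines that idea with a subdivision of the interval. The retraction in Lemma~\ref{lem:retract} is a form of the local splitting theorem of \cite{AS}. Together with Lemma~\ref{lem:flow}, it takes over the role that \cite[Lemmas A.6 and A.8]{AZ} play in \cite{GV}. Laurent-Gengoux, Louis and Ryvkin~\cite[\S 2.5]{LLR} describe $\AS$, as a groupoid of sets, in terms of germs of flows. Joshi and Villatoro~\cite{JV} extend the path construction to Lie algebroids.

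\section{\texorpdfstring{$\CF$}{F}-paths and their holonomy}\label{sec:paths}
This section fixes notation and recalls the definitions of \cite{GV}.

\subsection{Foliations}
A \emph{foliation} $\CF$ on a manifold $M$ is a locally finitely generated sheaf of $C^\infty_M$-modules of vector fields which is closed under the Lie bracket. We write $I_x$ for the ideal of functions vanishing at $x$, and $D_x := \{X(x) : X \in \CF\}$ for the tangent space to the leaf. Elements of $\CF$ defined near a point are extended to $M$ by a cutoff without comment. The notation $f \colon (N,a) \to (M,x)$ denotes a germ of a smooth map, and composition is written as juxtaposition.

For a smooth map $f \colon N \to M$, let $f^*\CF$ be the sheaf of vector fields along $f$ which are locally finite sums $\sum c^i \, (X_i \circ f)$, with $c^i \in C^\infty_N$ and $X_i \in \CF$. Let $f^{-1}\CF$ be the sheaf of vector fields $\xi$ on $N$ with $df(\xi) \in f^*\CF$.

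\begin{defi}[Foliated Germ]
Suppose $N$ has a foliation $\CF_N$. A germ $f \colon (N,a) \to (M,x)$ is \emph{foliated} if $df(Y) \in f^*\CF$ near $a$ for every $Y \in \CF_N$.
\end{defi}

Composites of foliated germs are foliated. A germ of a diffeomorphism preserves the foliations precisely when it and its inverse are foliated.

\subsection{\texorpdfstring{$\CF$}{F}-paths}
A family $X_u \in \CF(M)$ is \emph{smooth} if, near each $(u,z)$, it is a finite sum $X_u(z) = \sum c^i(u,z) X_i(z)$ with $X_i \in \CF$ and $c^i$ smooth. This is the coefficient diffeology of \cite{GV}. A smooth family $X_\tau$ indexed by $\tau \in [0,1]$ is a \emph{time-dependent element} of $\CF$, and $\Phi^\tau_X$ denotes its flow.\footnote{Coefficients are smooth up to the endpoints. The subset diffeology on $[0,1]$ gives the same notion: substitute $\tau = \sigma^2$, average the coefficients over $\pm\sigma$, and use Whitney's theorem that a smooth even function of $\sigma$ is a smooth function of $\sigma^2$.}

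If a time-dependent element $Z$ takes values in $I_x\CF$, then near $x$ we can write
\begin{equation}\label{eqn:Ix}
Z_\tau(z) = \sum c^i(\tau,z) X_i(z), \qquad c^i(\tau,x) = 0 \quad \text{for all } \tau \in [0,1].
\end{equation}
Indeed, a partition of unity in $\tau$ gives such a sum without the vanishing condition. After a constant linear change, some of the $X_i$ are linearly independent modulo $I_x\CF$ and the others lie in $I_x\CF$. The coefficients of the former must vanish at $x$, and the latter can be expanded with coefficients in $I_x$. We write $\exp(I_x\CF)$ for the group of germs at $x$ generated by the time-one flows of such $Z$.

\begin{defi}[$\CF$-Path]
An \emph{$\CF$-path} from $x$ to $y$ is a time-dependent element $X$ of $\CF$ together with an integral curve $\gamma \colon [0,1] \to M$ from $x$ to $y$. Its \emph{flow} is the germ $\Phi^1_X \colon (M,x) \to (M,y)$. The set $\CP(\CF)$ of $\CF$-paths is a diffeological space, in which $v \mapsto (X^v,\gamma^v)$ is a plot when $X^v_\tau$ and $\gamma^v(\tau)$ are smooth in $(v,\tau)$.
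\end{defi}

Paths are concatenated after a fixed reparameterization of $[0,1]$ which is stationary near the endpoints. The reverse of $(X,\gamma)$ is $(-X_{1-\tau},\gamma(1-\tau))$, and the zero path at $x$ is $(0,x)$. These three operations are smooth. On flows they give composition, inversion and the identity.

\subsection{Holonomy}
A \emph{slice} through $x$ is an embedded submanifold $S \ni x$ which is transverse to the leaves and satisfies $T_xM = T_xS \oplus D_x$. With $\iota \colon S \to M$ the inclusion, $\CF_S := \iota^{-1}\CF$ is a foliation on $S$ \cite[\S 1.2]{AS}. It consists of the vector fields on $S$ which are locally restrictions of elements of $\CF$. Thus $\iota$ is foliated, and every element of $\CF_S$ vanishes at $x$.

Fix a slice $S_x$ through each point. Let $\Diff_\CF(S_x,S_y)$ be the set of germs of foliation preserving diffeomorphisms $(S_x,x) \to (S_y,y)$.

\begin{defi}[Holonomy]\label{defi:hol}
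Consider an $\CF$-path from $x$ to $y$ with flow $\phi$. Choose a time-dependent element $Z$ of $I_y\CF$ such that $\Phi^1_Z \phi$ restricts to a germ $\theta \colon (S_x,x) \to (S_y,y)$. The \emph{holonomy} of the path is the class of $\theta$ in
\[ \frac{\Diff_\CF(S_x,S_y)}{\exp(I_y\CF_{S_y})}. \]
The quotient of $\CP(\CF)$ by equality of holonomy, with the quotient diffeology, is denoted $\GV$.
\end{defi}

Proposition~\ref{prop:hol} will show, among other things, that this definition makes sense.

\section{Homotopies of germs}\label{sec:homotopy}

\subsection{Basics}
In the next definition the target is any foliated manifold and the source is any manifold. The notion is different from the $\CF$-homotopy of paths in \cite{GV}, which we will not need.

\begin{defi}[Homotopy]
Two germs $f_0, f_1 \colon (N,a) \to (M,x)$ are \emph{homotopic}, written $f_0 \simeq f_1$, if they are joined by a smooth family $f_\tau(z)$, defined for $\tau \in [0,1]$ and $z$ in a neighborhood of $a$, such that
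\begin{equation}\label{eqn:homotopy}
\de_\tau f_\tau(z) = \sum c^i(\tau,z) \, X_i(f_\tau(z)), \qquad c^i(\tau,a) = 0,
\end{equation}
for finitely many $X_i \in \CF$ and smooth functions $c^i$.
\end{defi}

Note that $f_\tau(a) = x$ for all $\tau$. After shrinking the neighborhood of $a$, the homotopy therefore stays in any prescribed neighborhood of $x$.

\begin{lem}\label{lem:formal}
Homotopy is an equivalence relation, and it has the following properties.
\begin{enumerate}[(a)]
\item If $f_0 \simeq f_1$, then $f_0 g \simeq f_1 g$ for every germ $g$ into $(N,a)$.
\item If $f_0 \simeq f_1$, then $g f_0 \simeq g f_1$ for every foliated germ $g$ defined on $(M,x)$.
\item Every element of $\exp(I_x\CF)$ is homotopic to the identity.
\end{enumerate}
\end{lem}
\begin{proof}
Equation~\eqref{eqn:homotopy} holds for constant families, and it survives reparameterization of $\tau$ and precomposition with $g$. So homotopies can be reversed and concatenated, and (a) holds. For (b), write $dg(X_i) = \sum_j a_i^j \, (Y_j \circ g)$ near $x$, with $Y_j$ in the foliation of the target. Then $g f_\tau$ satisfies \eqref{eqn:homotopy} with the fields $Y_j$ and the coefficients $\sum_i c^i \, (a_i^j \circ f_\tau)$. For (c), Equation~\eqref{eqn:Ix} shows that $\Phi^\tau_Z$ is a homotopy from the identity to $\Phi^1_Z$. By (a), the invertible germs homotopic to the identity form a group.
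\end{proof}

\begin{ex}
Let $\CF$ be the sheaf of all vector fields on $\RR$. The family $(1-2\tau)z$ is a homotopy of germs at $0$ from the identity to the reflection. The reflection is not a flow, so the converse of (c) fails in general.
\end{ex}

\subsection{Homotopies and flows}
Homotopies do come from flows when they start in a position complementary to the leaf.

\begin{lem}\label{lem:flow}
Suppose $f_0 \simeq f_1 \colon (N,a) \to (M,x)$, and that $df_0$ maps $T_aN$ isomorphically onto a complement of $D_x$. Then $f_1 = \Phi^1_Z f_0$ for a time-dependent element $Z$ of $I_x\CF$.
\end{lem}
\begin{proof}
Let $f_\tau$ satisfy \eqref{eqn:homotopy}, and choose a submersion $\pi \colon (M,x) \to (\RR^k,0)$ with $\ker d_x\pi = D_x$. In
\[ \de_\tau (\pi f_\tau) = \sum c^i \cdot \big( d\pi(X_i) \circ f_\tau \big), \]
both factors of each term vanish at $a$. Hence $d_a(\pi f_\tau)$ is independent of $\tau$, and so it is invertible. By the inverse function theorem and compactness of $[0,1]$, the maps $\rho_\tau := (\pi f_\tau)^{-1} \pi$ form a smooth family on one neighborhood of $x$. They satisfy $\rho_\tau(x) = a$, and $\rho_\tau f_\tau = \id$ on one neighborhood of $a$. Put
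\[ Z_\tau(w) := \sum c^i(\tau,\rho_\tau(w)) \, X_i(w), \]
cut off away from $x$. This is a time-dependent element of $I_x\CF$, and \eqref{eqn:homotopy} reads $\de_\tau f_\tau = Z_\tau \circ f_\tau$. Thus $f_\tau = \Phi^\tau_Z f_0$.
\end{proof}

\begin{cor}\label{cor:exp}
If $S$ is a slice through $x$, then a germ $(S,x) \to (S,x)$ lies in $\exp(I_x\CF_S)$ if and only if it is homotopic to the identity with respect to $\CF_S$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:formal}(c) and Lemma~\ref{lem:flow} to $(S,\CF_S)$. The second applies with $f_0 = \id$ because $\CF_S$ vanishes at $x$.
\end{proof}

\section{Comparison of the two constructions}\label{sec:compare}

\subsection{Bisubmersions}
\begin{defi}[Bisubmersion]
A \emph{bisubmersion} is a manifold $P$ with two submersions $\bs, \bt \colon P \to M$ such that
\begin{equation}\label{eqn:bisub}
\bs^{-1}\CF = \bt^{-1}\CF = \Gamma(\ker d\bs) + \Gamma(\ker d\bt).
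\end{equation}
For $p \in P$, let $C(p)$ be the set of germs $\bt b$ at $\bs(p)$, where $b$ ranges over all local sections of $\bs$ through $p$. The invertible elements of $C(p)$ are the diffeomorphisms \emph{carried by} $p$.
\end{defi}

The construction of $\AS$ is based on two facts \cite[Propositions 2.10(a) and 2.4]{AS}.
\begin{itemize}
\item Let $X_1, \ldots, X_q \in \CF$ be compactly supported and represent a basis of $\CF(M)/I_x\CF(M)$, and write $c \cdot X := \sum c_i X_i$. Then some neighborhood of $(0,x)$ in $\RR^q \times M$ is a bisubmersion for $\bs(c,z) = z$ and $\bt(c,z) = \Phi^1_{c \cdot X}(z)$. It is called a \emph{path holonomy bisubmersion} at $x$.
\item If $P$ and $Q$ are bisubmersions, so is $P \times_M Q = \{(p,q) : \bs(p) = \bt(q)\}$, with source $\bs(q)$ and target $\bt(p)$.
\end{itemize}
Let $\PHB$ be the disjoint union of all finite fiber products of path holonomy bisubmersions. Write $p \sim q$ if $p$ and $q$ carry a common germ of a diffeomorphism. Then $\AS$ is $\PHB/{\sim}$, with the quotient diffeology and the product induced by $p \cdot q := (p,q)$.

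Define $\til\Psi \colon \PHB \to \CP(\CF)$ on a path holonomy bisubmersion by
\[ \til\Psi(c,z) := \big( c \cdot X, \ \tau \mapsto \Phi^\tau_{c \cdot X}(z) \big), \]
and extend it by sending products to concatenations. This map is smooth and preserves sources and targets.

\begin{thm}[Garmendia--Villatoro]\label{thm:main}
For every foliated manifold $(M,\CF)$, the map $\til\Psi$ induces an isomorphism of diffeological groupoids $\Psi \colon \AS \to \GV$.
\end{thm}

The proof occupies the rest of the section. It uses one immediate consequence of \eqref{eqn:bisub}: every $X \in \CF$ has a \emph{lift} $\til X$ on $P$, meaning that
\[ d\bs(\til X) = 0, \qquad d\bt(\til X) = X \circ \bt. \]
To obtain one, take any vector field which is $\bt$-related to $X$. It lies in $\bt^{-1}\CF$, so we may discard a summand in $\Gamma(\ker d\bt)$ and be left with one in $\Gamma(\ker d\bs)$.

\subsection{Points are homotopy classes}
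\begin{prop}\label{prop:points}
For every point $p$ of a bisubmersion, $C(p)$ is a single homotopy class, and its elements are foliated.
\end{prop}
\begin{proof}
Let $x = \bs(p)$, and let $b$ be a local section of $\bs$ through $p$. Identify a neighborhood of $p$ with an open subset of $\RR^k \times M$ so that $\bs(w,z) = z$ and $b(z) = (0,z)$. The vector fields $\de/\de w^j$ and $(0,X)$, for $X \in \CF$, lie in $\bs^{-1}\CF = \bt^{-1}\CF$. Hence $d\bt$ sends them into $\bt^*\CF$. For the fields $(0,X)$, restricting along $b$ shows that $\bt b$ is foliated.

Any other section through $p$ has the form $z \mapsto (u(z),z)$ with $u(x) = 0$. The family $f_\tau(z) := \bt(\tau u(z),z)$ has velocity
\[ \de_\tau f_\tau(z) = \sum_j u^j(z) \, \frac{\de \bt}{\de w^j}(\tau u(z),z). \]
This has the form \eqref{eqn:homotopy}, because $\de\bt/\de w^j \in \bt^*\CF$ and $u^j(x) = 0$. So every element of $C(p)$ is homotopic to $\bt b$.

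Conversely, let $f_\tau$ satisfy \eqref{eqn:homotopy} with $f_0 = \bt b$. Choose lifts $\til X_i$ and solve
\[ \de_\tau b_\tau(z) = \sum c^i(\tau,z) \, \til X_i(b_\tau(z)), \qquad b_0 = b. \]
For $z = x$ the solution is constantly $p$. The solution therefore exists on all of $[0,1]$ for $z$ near $x$, and it is smooth in $z$. Since the lifts are tangent to the fibers of $\bs$, the map $b_1$ is a section of $\bs$ through $p$. The curves $\bt b_\tau(z)$ and $f_\tau(z)$ solve the same initial value problem, so $f_1 = \bt b_1 \in C(p)$.
\end{proof}

\subsection{Lifting families of paths}
\begin{prop}\label{prop:paths}
Let $v \mapsto (X^v,\gamma^v)$ be a plot of $\CP(\CF)$. Near each parameter $v_0$ there is a smooth map $v \mapsto p(v) \in \PHB$ such that the flow of $(X^v,\gamma^v)$ belongs to $C(p(v))$.
\end{prop}
\begin{proof}
Put $\gamma := \gamma^{v_0}$, and let $\Phi_v^{\tau',\tau}$ be the flow of $X^v$ from time $\tau$ to time $\tau'$. Fix $\sigma \in [0,1]$ and a path holonomy bisubmersion $P$ at $\gamma(\sigma)$. Near $(v_0,\sigma,\gamma(\sigma))$, write $X^v_\tau = \sum c^i(v,\tau,\cdot) X_i$. The field $\sum c^i(v,\tau,\bt(\cdot)) \til X_i$ is then a lift of $X^v_\tau$ near $(0,\gamma(\sigma)) \in P$. By local existence, its flow from time $\tau$ to time $\tau'$, starting at $(0,z)$, is defined and smooth for $(v,z)$ near $(v_0,\gamma(\sigma))$ and for $\tau,\tau'$ in an interval $J_\sigma$ around $\sigma$. The endpoint has source $z$ and target $\Phi_v^{\tau',\tau}(z)$. Shrink $J_\sigma$ so that $\gamma(J_\sigma)$ lies in the open set of allowed points $z$.

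Choose $0 = \tau_0 < \dots < \tau_m = 1$ with each $[\tau_{k-1},\tau_k]$ inside some $J_\sigma$. We obtain path holonomy bisubmersions $P_k$ and smooth maps $b_k(v,z) \in P_k$, defined near $(v_0,\gamma(\tau_{k-1}))$, with source $z$ and target $\Phi_v^{\tau_k,\tau_{k-1}}(z)$. For $(v,z)$ near $(v_0,\gamma(0))$, set $z_k := \Phi_v^{\tau_k,0}(z)$ and
\[ b(v,z) := \big( b_m(v,z_{m-1}), \ldots, b_1(v,z_0) \big) \in P_m \times_M \cdots \times_M P_1. \]
This point has source $z$ and target $\Phi^1_{X^v}(z)$. Take $p(v) := b(v,\gamma^v(0))$.
\end{proof}

\begin{cor}\label{cor:foliated}
The flow of an $\CF$-path and its inverse are foliated.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:paths} to a constant plot, and then Proposition~\ref{prop:points}. The inverse is the flow of the reversed path.
\end{proof}

\subsection{Slices are deformation retracts}
\begin{lem}\label{lem:retract}
Let $\iota \colon S \to M$ be a slice through $x$. There is a foliated germ $r \colon (M,x) \to (S,x)$ with $r\iota = \id$ and $\iota r \simeq \id$.
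\end{lem}
\begin{proof}
Take a path holonomy bisubmersion at $x$, with its fields numbered so that $X_1(x), \ldots, X_d(x)$ is a basis of $D_x$. We have $\frac{\de\bt}{\de c_j}(0,x) = X_j(x)$ and $T_xM = T_xS \oplus D_x$. By the implicit function theorem, for $z$ near $x$ there is a unique small $c(z) \in \RR^d \times \{0\}$ with $\bt(c(z),z) \in S$, and it is smooth in $z$. Put $r(z) := \bt(c(z),z)$. Uniqueness gives $c|_S = 0$, so $r\iota = \id$. Both $\iota r$ and $\id$ belong to $C(0,x)$. By Proposition~\ref{prop:points}, they are homotopic and $\iota r$ is foliated.

To see that $r$ is foliated as a map into $S$, let $\mathrm{pr} \colon TM|_S \to TS$ be the projection along $X_1, \ldots, X_d$, defined near $x$. It sends the restriction of any $Y \in \CF$ into $\CF_S$, since it only subtracts a combination of the $X_j|_S$. For $X \in \CF$, applying $\mathrm{pr}$ to an expression $d(\iota r)(X) = \sum a^i \, (Y_i \circ \iota r)$ with $Y_i \in \CF$ therefore gives $dr(X) \in r^*\CF_S$.
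\end{proof}

\begin{prop}\label{prop:hol}
The holonomy of an $\CF$-path is well defined. Two $\CF$-paths from $x$ to $y$ have the same holonomy if and only if their flows are homotopic.
\end{prop}
\begin{proof}
Let $\iota_x, r_x$ and $\iota_y, r_y$ be the inclusions and retractions of $S_x$ and $S_y$. Let $\phi$ be the flow of a path from $x$ to $y$. Corollary~\ref{cor:foliated} gives $d\phi(D_x) = D_y$, so $\phi\iota_x$ satisfies the condition on the differential in Lemma~\ref{lem:flow}. Since $\phi\iota_x \simeq \iota_y r_y \phi \iota_x$, that lemma provides a $Z$ as required in Definition~\ref{defi:hol}.

Now take any such $Z$ and put $\psi := \Phi^1_Z \phi$, so that $\iota_y\theta = \psi\iota_x$. The germ $\theta = r_y \psi \iota_x$ is an immersion between manifolds of equal dimension, with inverse $r_x \psi^{-1} \iota_y$. Both are composites of foliated germs, so $\theta \in \Diff_\CF(S_x,S_y)$. We have $\psi \simeq \phi$ and $\iota_x r_x \simeq \id$, and hence, by Lemma~\ref{lem:formal},
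\begin{equation}\label{eqn:two}
\theta \simeq r_y \phi \iota_x, \qquad \iota_y \theta r_x = \psi \iota_x r_x \simeq \phi.
\end{equation}
Let $\phi'$ and $\theta'$ come in the same way from a second path from $x$ to $y$. Then
\[ \phi \simeq \phi' \iff \theta \simeq \theta' \iff \theta'\theta^{-1} \simeq \id \iff \theta'\theta^{-1} \in \exp(I_y\CF_{S_y}). \]
The first equivalence follows from \eqref{eqn:two}, since $r_y$ and $\iota_y$ are foliated. The second is Lemma~\ref{lem:formal}(a), and the third is Corollary~\ref{cor:exp}. The case $\phi' = \phi$ shows that the holonomy does not depend on $Z$, and the general case is the remaining claim.
\end{proof}

\subsection{The isomorphism}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p \in \PHB$, let $\phi_p$ be the flow of $\til\Psi(p)$. It belongs to $C(p)$: use the section through $p$ along which all the coordinates $c$ are constant. By Proposition~\ref{prop:points}, $C(p)$ is the homotopy class of the invertible germ $\phi_p$. Combining this with Proposition~\ref{prop:hol} gives
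\[ p \sim q \iff \phi_p \simeq \phi_q \iff \til\Psi(p) \text{ and } \til\Psi(q) \text{ have the same holonomy.} \]
So $\Psi$ is well defined and injective. It is smooth because $\til\Psi$ is.

A plot of $\GV$ lifts locally to a plot $(X^v,\gamma^v)$ of $\CP(\CF)$. Let $p(v)$ be given by Proposition~\ref{prop:paths}. The flow of $(X^v,\gamma^v)$ lies in $C(p(v))$, so it is homotopic to $\phi_{p(v)}$. Thus $(X^v,\gamma^v)$ and $\til\Psi(p(v))$ have the same holonomy, and the plot factors locally through $\Psi$. Constant plots show that $\Psi$ is surjective, and arbitrary plots show that $\Psi^{-1}$ is smooth.

Finally, homotopy is compatible with composition of flows, by Lemma~\ref{lem:formal} and Corollary~\ref{cor:foliated}. Concatenation, reversal and the zero paths therefore make $\GV$ a groupoid. Its operations are smooth, since plots lift locally to $\CP(\CF)$. As $\til\Psi$ sends products to concatenations, the diffeomorphism $\Psi$ is an isomorphism of groupoids.
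\end{proof}

\begin{rem}
Proposition~\ref{prop:hol} also shows that $\GV$ does not depend on the slices, since homotopy of flows makes no reference to them.
\end{rem}

\begin{rem}
In \cite{AZ}, the holonomy transformation of a point $p \in \PHB$ from $x$ to $y$ is defined as the class of $\bt b|_{S_x}$, where $b$ is a section of $\bs$ through $p$ with $\bt b(S_x) \subseteq S_y$. Let $\theta$ represent the holonomy of $\til\Psi(p)$. Proposition~\ref{prop:points} and \eqref{eqn:two} give $\bt b|_{S_x} \simeq r_y \phi_p \iota_x \simeq \theta$. By Corollary~\ref{cor:exp}, the two germs differ by an element of $\exp(I_y\CF_{S_y})$. This recovers the theorem of Androulidakis and Zambon that their map is well defined and injective on $\AS$.
\end{rem}

\end{document}
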